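\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\omega}
\newcommand{\ee}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{Properness of the $K$-energy in every K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a compact K\"ahler manifold with pseudoeffective canonical class and no negative subvarieties, the $K$-energy is proper in every K\"ahler class. This extends to all dimensions the known criterion for Calabi dream surfaces. A threefold has no negative subvarieties exactly when its pseudoeffective and nef cones coincide. From dimension four on, equality of these cones no longer gives properness. We also obtain constant scalar curvature metrics in every K\"ahler class on very general hypersurfaces of sufficiently divisible multidegree in products of projective spaces of dimension at least two.
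\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact K\"ahler manifold of dimension $n\geq2$, let $K=-2\pi c_1(M)$, and let $L$ be a K\"ahler class. Suppose for the moment that $K$ is K\"ahler. Answering a question of Song-Weinkove \cite{SW}, Li-Shi \cite{LS} proved that the $K$-energy is proper on $L$ if some K\"ahler forms $\oo\in L$ and $\chi\in K$ satisfy
\begin{equation}\label{eq:LS}
\big(s\,\oo-(n-1)\chi\big)\wedge\oo^{n-2}\geq0,\qquad s=n\frac{K\cdot L^{n-1}}{L^n}.
\end{equation}
The work of G. Chen \cite{GC}, Datar-Pingali \cite{DaP} and Song \cite{So} on the Lejmi-Sz\'ekelyhidi conjecture \cite{LeS} replaces \eqref{eq:LS} by one numerical inequality for each subvariety of $M$. By Chen-Cheng \cite{CC}, properness gives a constant scalar curvature K\"ahler (cscK) metric.

These criteria treat one class at a time, and the conclusion can fail \cite{R}. One would like a condition on $M$ alone that gives properness in all classes. Chen-Cheng call a manifold with an extremal metric in each K\"ahler class a \emph{Calabi dream manifold}. Building on Donaldson \cite{D1} and X. Chen \cite{XC}, they showed that a surface with $c_1<0$ and no curve of negative self-intersection is such a manifold. The underlying fact concerns the $J$-equation
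\begin{equation}\label{eq:J}
\tr_\oo\chi=\text{constant},\qquad \oo\in L,
\end{equation}
where $\chi$ is any given K\"ahler form in a second K\"ahler class $B$. On a surface, \eqref{eq:J} is solvable for all pairs $(L,B)$ exactly when there are no negative curves; see Sj\"ostr\"om Dyrefelt \cite{SD}.

Our first result carries the sufficient condition to every dimension. A class in $H^{p,p}(M,\RR)$ is \emph{pseudoeffective} if it contains a closed strongly positive current. A \emph{subvariety} will always be irreducible, of dimension $p$ with $1\leq p\leq n-1$. We call a subvariety $V$ \emph{negative} if $\gamma\cdot V<0$ for some pseudoeffective $\gamma\in H^{p,p}(M,\RR)$. For a curve on a surface this means $V^2<0$.

\begin{theo}\label{theo:dream}
Let $M$ be a compact K\"ahler manifold without negative subvarieties. Then the $J$-equation is solvable for every pair of K\"ahler classes. If moreover $K$ is pseudoeffective, then the $K$-energy is proper in every K\"ahler class, and every K\"ahler class contains a cscK metric.
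\end{theo}

For projective $M$, the condition on $K$ says that $M$ is not uniruled \cite{BDPP}. When negative subvarieties are present, they are the only ones that need testing. Write $\alpha(L)>0$ for Tian's invariant, the supremum of all $a$ for which $\int_Me^{-a(\varphi-\sup\varphi)}\oo_0^n$ is uniformly bounded over the K\"ahler forms $\oo_0+\ddb\varphi\in L$.

\begin{theo}\label{theo:criterion}
Let $L$ be a K\"ahler class on a compact K\"ahler manifold $M$, and let $s$ be as in \eqref{eq:LS}. Suppose that a constant $\ee$ satisfies:
\begin{enumerate}
\item $0\leq\ee<\frac{n+1}{n}\alpha(L)$;
\item $K+\ee L$ is nef;
\item $\big((s+(n-p)\ee)L^p-pK\cdot L^{p-1}\big)\cdot V\geq0$ for every negative subvariety $V$, where $p=\dim V$.
\end{enumerate}
Then the $K$-energy is proper on $L$.
\end{theo}

In \cite{LSY}, and in \cite[Theorem 1.2]{LS} with zero extremal vector field, the third condition is that $(s+\ee)L-(n-1)K$ be K\"ahler. Together with (2), that condition implies (3) for all subvarieties. Taking $\ee=0$ shows that if $K$ is nef, and numerically trivial on each negative subvariety, then $M$ is a Calabi dream manifold.

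The restriction to negative subvarieties cannot be justified one subvariety at a time. From dimension three on, even a fibre of a fibration can violate the inequality (see the end of Section \ref{sec:big}). What we prove is that some negative subvariety then violates it as well.

On threefolds the hypothesis of Theorem \ref{theo:dream} is a condition on $(1,1)$-classes, and there is a converse.

\begin{theo}\label{theo:three}
For a compact K\"ahler threefold $M$ the following are equivalent:
\begin{enumerate}
\item every pseudoeffective $(1,1)$-class is nef;
\item $M$ has no negative subvarieties;
\item the $J$-equation is solvable for every pair of K\"ahler classes.
\end{enumerate}
If $M$ is projective, they are also equivalent to each of:
\begin{enumerate}
\item[(4)] every effective divisor is nef;
\item[(5)] every double cover of $M$ that is branched along a smooth ample divisor and has nef canonical class carries a cscK metric in every K\"ahler class.
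\end{enumerate}
In contrast, for each $n\geq4$ there is an $n$-dimensional projective manifold with $c_1<0$ that satisfies (1) and has an ample class containing no cscK metric.
\end{theo}

In higher dimensions it is often hard to decide whether negative subvarieties exist. The last result avoids this question by a degeneration.

\begin{theo}\label{theo:hyp}
Let $Y=Y_1\times\dots\times Y_r$, $r\geq2$, where each $Y_i$ is a projective manifold of dimension at least two with $b_1=0$ and $b_2=1$. Let $H_i$ be an ample line bundle on $Y_i$. There is an integer $k\geq1$ with the following property. If $d_1,\dots,d_r$ are positive multiples of $k$ and $M\in|\sum d_iH_i|$ is very general, then the $J$-equation on $M$ is solvable for every pair of K\"ahler classes. If the canonical class of $M$ is nef, as it is for large $d_i$, then the $K$-energy is proper in every K\"ahler class of $M$.

For $Y=\PP^a\times\PP^a$ with the hyperplane bundles, one can take $k=1$.
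\end{theo}

For instance, a very general hypersurface of bidegree $(d,e)$ in $\PP^a\times\PP^a$, with $a\geq2$ and $d,e\geq a+1$, has a cscK metric in every K\"ahler class.

These theorems do not classify Calabi dream manifolds. Calabi-Yau manifolds often contain negative subvarieties, and our converse for cscK metrics requires passing to a cover.

The main step is Proposition \ref{prop:big}. It says that for a semistable pair, the $(p,p)$-classes appearing in the numerical criterion dominate a positive multiple of $B^p$, in every degree $p$. For $p=1$ this is a borderline case of Popovici's bigness criterion \cite{P}. For $p=n-1$ the corresponding estimate is due to Fu-Zhang \cite[Proposition 1.3]{FZ}. This is the closest earlier result, and we adapt their auxiliary equation. The implication (1)$\Rightarrow$(3) of Theorem \ref{theo:three} could also be assembled from \cite{P,FZ,So}. To reach the intermediate degrees we test against $\partial\bar\partial$-closed forms and use the Cauchy-Schwarz inequality, following ideas of Lamari \cite{La}, Chiose \cite{Ch} and Popovici. Sivaram-Sj\"ostr\"om Dyrefelt \cite{SSD} and Liu \cite{Liu} have recently proved finiteness theorems for optimal destabilizing subvarieties. Our result concerns their cohomology classes instead.

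Section \ref{sec:main} contains the proofs of Theorems \ref{theo:dream} and \ref{theo:criterion}. Theorem \ref{theo:three} is proved in Section \ref{sec:three}, and Theorem \ref{theo:hyp} in Section \ref{sec:hyp}.

\section{Proof of Theorems \ref{theo:dream} and \ref{theo:criterion}}\label{sec:main}

\subsection{Slopes and the $J$-equation}

Fix K\"ahler classes $L$ and $B$. The slope of a nonzero effective $p$-cycle $Z$ is
$$\sigma(Z)=\sigma_{L,B}(Z)=p\,\frac{B\cdot L^{p-1}\cdot Z}{L^p\cdot Z}.$$
Put $c=\sigma(M)$ and
$$\Ga_p=\Ga_p(L,B)=cL^p-pB\cdot L^{p-1},$$
so that $\Ga_p\cdot V=(c-\sigma(V))\,L^p\cdot V$. The pair $(L,B)$ is \emph{semistable} if $\Ga_p\cdot V\geq0$ for all subvarieties $V$. Replacing $B$ by $B+tL$ adds $nt$ to $c$. Hence
\begin{equation}\label{eq:shift}
\Ga_p(L,B+tL)=\Ga_p(L,B)+t(n-p)L^p.
\end{equation}

Given K\"ahler forms $\oo\in L$ and $\chi\in B$, we can write at any point $\chi=\sum e_i$ and $\oo=\sum\lambda_ie_i$, where $e_i=\sqrt{-1}\,dz^i\wedge d\bar z^i$. For a set $I$ of indices let $\lambda_I=\prod_{i\in I}\lambda_i$ and $e_I=\bigwedge_{i\in I}e_i$. Then
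\begin{equation}\label{eq:diag}
c\,\oo^p-p\chi\wedge\oo^{p-1}=p!\sum_{|I|=p}\lambda_I\Big(c-\sum_{i\in I}\frac1{\lambda_i}\Big)e_I.
\end{equation}
A solution of the $J$-equation has $\sum_i1/\lambda_i=c$, so solvability implies semistability. In the other direction we use the following theorem.

\begin{theo}[{G. Chen \cite[Theorem 1.11]{GC}}]\label{theo:chen}
Let $A$ be a K\"ahler class, $\chi\in B$ a K\"ahler form and $\kappa>0$ a constant. Suppose that for some $\ee>0$,
$$\big((\kappa-(n-p)\ee)A^p-pB\cdot A^{p-1}\big)\cdot V\geq0$$
for every subvariety $V$ and for $V=M$, where $p=\dim V$. Let $f$ be a smooth function with
$$f>-\frac1{2n\kappa^{n-1}},\qquad \int_Mf\chi^n=\kappa A^n-nB\cdot A^{n-1}.$$
Then there is a K\"ahler form $\oo\in A$ such that
$$\tr_\oo\chi+f\frac{\chi^n}{\oo^n}=\kappa,\qquad \kappa\,\oo^{n-1}-(n-1)\chi\wedge\oo^{n-2}>0.$$
\end{theo}

\begin{cor}\label{cor:solve}
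If $(L,B)$ is semistable, then the $J$-equation is solvable for $(L,B+tL)$ whenever $t>0$. In particular, if all pairs are semistable, then it is solvable for all pairs.
\end{cor}

\begin{proof}
By \eqref{eq:shift}, Theorem \ref{theo:chen} applies to $L$ and $B+tL$ with $\kappa=c+nt$, $\ee=t$ and $f=0$. For the second statement, write $B=(B-tL)+tL$ with $t>0$ small.
\end{proof}

\subsection{Positivity of the classes $\Ga_p$}\label{sec:big}

\begin{prop}\label{prop:big}
Let $(L,B)$ be semistable and $1\leq p\leq n-1$. Then $\Ga_p-\delta B^p$ is pseudoeffective for some $\delta>0$. If $c=1$, one can take
\begin{equation}\label{eq:delta}
\delta=\frac{B^n}{2n\binom np\,L^{n-p}\cdot B^p}.
\end{equation}
\end{prop}

\begin{proof}
Since $\Ga_p(cL,B)=c^{p-1}\Ga_p(L,B)$, we may assume that $c=1$. Fix K\"ahler forms $\oo_0\in L$ and $\chi\in B$, and set
$$\eta=\oo_0^p-p\chi\wedge\oo_0^{p-1}-\delta\chi^p.$$

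{\bf Claim:} $\int_M\eta\wedge\Theta\geq0$ for every smooth weakly positive $(n-p,n-p)$-form $\Theta$ with $\partial\bar\partial\Theta=0$.

Let $g=\chi^p\wedge\Theta/\chi^n$. After adding a small multiple of $\chi^{n-p}$ to $\Theta$ and rescaling, we may assume that $g>0$ and $\int_Mg\chi^n=B^n$. For $t>1$ put
$$f=\frac{g-1}{2n}+\frac{t^{n-1}(t-1)L^n}{B^n}.$$
Then $f>-\frac1{2n}$ and $\int_Mf\chi^n=(tL)^n-nB\cdot(tL)^{n-1}$. By semistability, Theorem \ref{theo:chen} applies with $A=tL$, $\kappa=1$ and $\ee=(1-t^{-1})/n$. It gives a K\"ahler form $\oo=t\oo_0+\ddb\varphi$ whose eigenvalues with respect to $\chi$ satisfy
\begin{equation}\label{eq:eigen}
\sum_{i=1}^n\frac1{\lambda_i}+\frac f{\lambda_1\cdots\lambda_n}=1,\qquad \sum_{i\neq j}\frac1{\lambda_i}<1\quad\text{for all }j.
\end{equation}
In particular, every $\lambda_i$ is larger than $1$.

Let $|I|=p$ and let $I'$ be the complement of $I$, which is nonempty. Denote by $S$ the elementary symmetric function of degree $n-p$ in the $\lambda_i$. From \eqref{eq:eigen} we get
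$$\lambda_I\Big(1-\sum_{i\in I}\frac1{\lambda_i}\Big)
=\frac1{\lambda_{I'}}\Big(f+\sum_{j\in I'}\frac{\lambda_1\cdots\lambda_n}{\lambda_j}\Big)
\geq\frac{f+1}{\lambda_{I'}}\geq\frac g{2nS}.$$
By \eqref{eq:diag}, the form
$$\oo^p-p\chi\wedge\oo^{p-1}-\frac g{2nS}\chi^p$$
is therefore a nonnegative combination of the $e_I$, and its product with $\Theta$ is nonnegative. We also have $\int_MS\chi^n=\binom np t^{n-p}L^{n-p}\cdot B^p$. The Cauchy-Schwarz inequality now yields
\begin{equation}\label{eq:CS}
\int_M(\oo^p-p\chi\wedge\oo^{p-1})\wedge\Theta
\geq\frac1{2n}\int_M\frac{g^2}S\chi^n
\geq\frac{\big(\int_Mg\chi^n\big)^2}{2n\int_MS\chi^n}
=\frac{\delta}{t^{n-p}}\int_M\chi^p\wedge\Theta.
\end{equation}
Because $\partial\bar\partial\Theta=0$, the left side is unchanged when $\oo$ is replaced by $t\oo_0$. Letting $t\to1$ proves the claim.

It remains to apply duality. Let $\mathcal E$ be the space of smooth real $(n-p,n-p)$-forms, $\mathcal P\subset\mathcal E$ the cone of weakly positive forms, and $\mathcal F\subset\mathcal E$ the kernel of $\partial\bar\partial$. The form $\chi^{n-p}$ lies in $\mathcal F$, and there is a constant $C$ such that
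\begin{equation}\label{eq:unit}
C\|\Theta\|_{C^0}\,\chi^{n-p}\pm\Theta\in\mathcal P\qquad\text{for all }\Theta\in\mathcal E.
\end{equation}
By the claim, $\Theta\mapsto\int_M\eta\wedge\Theta$ is nonnegative on $\mathcal F\cap\mathcal P$. By the M. Riesz extension theorem, its restriction to $\mathcal F$ extends to a linear functional $T$ on $\mathcal E$ that is nonnegative on $\mathcal P$. By \eqref{eq:unit}, $T$ is continuous. Thus $T$ is a strongly positive $(p,p)$-current, and $T-\eta$ vanishes on $\mathcal F$.

The $(n-p,n-p)$-component of any real exact form lies in $\mathcal F$, so $T$ is closed. Every real harmonic $(n-p,n-p)$-form also lies in $\mathcal F$. By the Hodge decomposition and Poincar\'e duality, $[T]=[\eta]=\Ga_p-\delta B^p$.
\end{proof}

We combine this with the shift \eqref{eq:shift}, which was used in \cite{SD} to study stability thresholds.

\begin{theo}\label{theo:negative}
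If $\Ga_p(L,B)\cdot V\geq0$ for every negative subvariety $V$, then $(L,B)$ is semistable.
\end{theo}

\begin{proof}
Define
$$t_0=\sup_V\frac{-\Ga_p(L,B)\cdot V}{(n-p)L^p\cdot V},$$
where $V$ runs over all subvarieties and $p=\dim V$. Since $CL-B$ is K\"ahler for large $C$, we have $t_0<\infty$. Suppose that $(L,B)$ is not semistable, so that $t_0>0$. Put $B_0=B+t_0L$. By \eqref{eq:shift}, the pair $(L,B_0)$ is semistable.

If $V$ is negative, then the hypothesis and \eqref{eq:shift} give
$$\Ga_p(L,B_0)\cdot V\geq t_0\,L^p\cdot V.$$
If $V$ is not negative, then Proposition \ref{prop:big} gives
$$\Ga_p(L,B_0)\cdot V\geq\delta B_0^p\cdot V\geq\delta t_0^p\,L^p\cdot V,$$
with $\delta>0$ independent of $V$. Hence there is $\ee>0$ such that $\Ga_p(L,B_0)\cdot V\geq\ee(n-p)L^p\cdot V$ for all $V$. By \eqref{eq:shift}, the supremum defining $t_0$ is then at most $t_0-\ee$, which is absurd.
\end{proof}

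Here is the example announced in the introduction. Let $M$ be the blow-up of the vertex of the quadric cone in $\PP^4$ over $\PP^1\times\PP^1$. Let $\xi$ be the pull-back of the hyperplane class, and let $h_1,h_2$ be the fibre classes of the two maps $M\to\PP^1$. Then $\xi^3=2$ and $\xi^2h_i=\xi h_1h_2=1$. A fibre $V$ of class $h_1$ is not negative, yet
$$\Ga_2(\xi,h_2)\cdot V=\tfrac32-2<0.$$
The inequality persists for K\"ahler classes $L$ near $\xi$ and $B$ near $h_2$.

\subsection{A necessary condition for semistability}

The next lemma produces unstable pairs near the boundary of the K\"ahler cone; compare \cite{SD}.

\begin{lem}\label{lem:boundary}
Let $N$ be a nef class, $B$ a K\"ahler class and $V$ a subvariety of dimension $p$. If
$$\rho(t)=\frac{(N+tB)^n}{(N+tB)^p\cdot V}$$
is unbounded as $t\to0^+$, then $\Ga_p(N+tB,B)\cdot V<0$ for some $t>0$. Such a $V$ exists whenever $N$ is nef and big but not K\"ahler.
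\end{lem}

\begin{proof}
We have $(\log\rho)'=\sigma(M)-\sigma(V)$, with slopes taken for the pair $(N+tB,B)$. If this were nonnegative for all $t>0$, then $\rho$ would be bounded near $0$.

If $N$ is nef and big, then $N^n>0$ by \cite{B}. By Demailly-P\u aun \cite{DP}, a nef class with $N^n>0$ and $N^p\cdot V>0$ for all subvarieties is K\"ahler. So if $N$ is not K\"ahler, some $V$ has $N^p\cdot V=0$, and then $\rho(t)\to\infty$.
\end{proof}

\begin{cor}\label{cor:cones}
If all pairs of K\"ahler classes on $M$ are semistable, then every pseudoeffective $(1,1)$-class is nef.
\end{cor}

\begin{proof}
By Lemma \ref{lem:boundary}, the K\"ahler cone is open and closed in the big cone. The big cone is convex, so the two coincide. Now take closures.
\end{proof}

\subsection{Proof of Theorems \ref{theo:dream} and \ref{theo:criterion}}

Fix a K\"ahler form $\oo_0\in L$ and write $\oo_\varphi=\oo_0+\ddb\varphi$. For a closed real $(1,1)$-form $\theta$, define $\hat J_\theta$ by $\hat J_\theta(0)=0$ and
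$$\frac d{dt}\hat J_\theta(\varphi_t)=\frac1{(n-1)!}\int_M\dot\varphi_t\Big(\theta\wedge\oo_{\varphi_t}^{n-1}-\frac{[\theta]\cdot L^{n-1}}{L^n}\,\oo_{\varphi_t}^n\Big).$$
This functional is linear in $\theta$, and $\hat J_{\oo_0}=I-J$ is the difference of the Aubin-Yau functionals. Moreover,
$$\hat J_{\ddb h}(\varphi)=\frac1{n!}\int_Mh(\oo_\varphi^n-\oo_0^n),$$
so changing $\theta$ within its class changes $\hat J_\theta$ by a bounded amount. The $K$-energy $\mu$ is called proper if $\mu\geq\delta(I-J)-C$ for some $\delta,C>0$. We use three standard facts:
\begin{enumerate}
\item[(a)] $\mu=\operatorname{Ent}+\hat J_{-\Ric(\oo_0)}$, where $\operatorname{Ent}(\varphi)=\frac1{n!}\int_M\log(\oo_\varphi^n/\oo_0^n)\,\oo_\varphi^n$ (see \cite{XC}).
\item[(b)] If $\chi$ is K\"ahler and \eqref{eq:J} has a solution, then $\hat J_\chi$ is bounded from below (see \cite{XC}).
\item[(c)] If $0<a<\frac{n+1}n\alpha(L)$, then $\operatorname{Ent}\geq a(I-J)-C_a$ (see \cite[Lemma 4.1]{SW} and \cite[Section 2]{LS}).
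\end{enumerate}

\begin{proof}[Proof of Theorem \ref{theo:criterion}]
Choose $\ee<\ee_1<\ee_2<a<\frac{n+1}n\alpha(L)$. By (2), the classes $B_i=K+\ee_iL$ are K\"ahler. We have
$$\Ga_p(L,B_1)=\big(s+(n-p)\ee_1\big)L^p-pK\cdot L^{p-1}.$$
By (3) and Theorem \ref{theo:negative}, the pair $(L,B_1)$ is semistable. By Corollary \ref{cor:solve} and (b), $\hat J_\chi$ is bounded from below for a K\"ahler form $\chi\in B_2$. This form is cohomologous to $-\Ric(\oo_0)+\ee_2\oo_0$. As in \cite{LSY,LS}, we conclude from (a) and (c) that
\[
\mu\geq\operatorname{Ent}+\hat J_\chi-\ee_2(I-J)-C\geq(a-\ee_2)(I-J)-C'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dream}]
By Theorem \ref{theo:negative}, all pairs are semistable. By Corollary \ref{cor:solve}, the $J$-equation is solvable for all pairs. If $K$ is pseudoeffective, then it is nef by Corollary \ref{cor:cones}. Thus Theorem \ref{theo:criterion} applies to every $L$ with $\ee=0$. Finally, a K\"ahler class with proper $K$-energy contains a cscK metric by \cite{CC}.
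\end{proof}

\section{Proof of Theorem \ref{theo:three}}\label{sec:three}

\subsection{Double covers}

We first check that equality of the two cones passes to double covers.

\begin{lem}\label{lem:covercones}
Let $n\geq3$, and let $\pi:M'\to M$ be a double cover branched along a smooth ample divisor. If every pseudoeffective $(1,1)$-class on $M$ is nef, then the same holds on $M'$.
\end{lem}

\begin{proof}
The ramification divisor $R\subset M'$ is smooth and ample. By the Lefschetz theorem, $H^2(M',\RR)\to H^2(R,\RR)$ is injective. The covering involution fixes $R$ pointwise, so it acts trivially on $H^2(M',\RR)$. Hence $2\gamma=\pi^*\pi_*\gamma$ for every $\gamma\in H^{1,1}(M',\RR)$. If $\gamma$ is pseudoeffective, then $\pi_*\gamma$ is pseudoeffective and therefore nef. So $\gamma$ is nef.
\end{proof}

Next we recall the slope obstruction. Let $L$ be an ample line bundle on $M$, let $Z\subsetneq M$ be a closed subscheme, and let $E$ be the exceptional divisor of the blow-up along $Z$. For rational $x>0$ and large divisible $m$, write
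$$\chi(M,L^m)=a_0m^n+a_1m^{n-1}+\cdots,\qquad
\chi(M,L^m\otimes\mathcal I_Z^{xm})=a_0(x)m^n+a_1(x)m^{n-1}+\cdots.$$
Here $\chi$ is the Euler characteristic. The $a_i(x)$ are polynomials, and $a_0(x)=(L-xE)^n/n!$. Suppose that $c_1(L)$ contains a cscK metric. Then by Donaldson \cite{D2} and Ross-Thomas \cite[Section 4]{RT},
\begin{equation}\label{eq:RT}
\Phi_\tau(M,Z):=\int_0^\tau\Big(a_1(x)+\frac12\frac{da_0}{dx}(x)-\frac{a_1}{a_0}a_0(x)\Big)dx\leq0
\end{equation}
for every rational $\tau>0$ such that $L-\tau E$ is ample.

\begin{lem}\label{lem:cover}
Let $L,B$ be ample line bundles on $M$ with $\Ga_p(L,B)\cdot V<0$ for some subvariety $V$. For $k$ large, let $\pi:M'\to M$ be the double cover defined by a section of $B^{2k}$ with smooth zero divisor. Then $c_1(M')<0$, and $c_1(\pi^*L)$ contains no cscK metric.
\end{lem}

\begin{proof}
The canonical bundle of $M'$ is $\pi^*(K_M\otimes B^k)$, which is ample for large $k$.

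Take $Z=V$ with its reduced structure, and let $Z'$ be its scheme-theoretic preimage. Since $\pi$ is flat and $\pi_*\mathcal O_{M'}=\mathcal O_M\oplus B^{-k}$,
$$\chi(M',\pi^*L^m\otimes\mathcal I_{Z'}^{xm})=\chi(M,L^m\otimes\mathcal I_Z^{xm})+\chi(M,L^m\otimes B^{-k}\otimes\mathcal I_Z^{xm}).$$
The two leading coefficients on $M'$ are therefore
$$2a_0(x)\qquad\text{and}\qquad2a_1(x)-k\,\frac{B\cdot(L-xE)^{n-1}}{(n-1)!}.$$
Likewise, $a_0$ and $a_1$ become $2a_0$ and $2a_1-kca_0$, where $c=nB\cdot L^{n-1}/L^n$. This gives
\begin{equation}\label{eq:Phi}
\Phi_\tau(M',Z')=2\Phi_\tau(M,Z)+\frac k{n!}\int_0^\tau\big(c(L-xE)^n-nB\cdot(L-xE)^{n-1}\big)dx.
\end{equation}

We expand the integrand as in \cite{LeS}. The push-forward of $(-E)^j$ to $M$ is zero for $0<j<n-p$, and is $-[V]$ for $j=n-p$. Since $n\binom{n-1}{p-1}=p\binom np$, the integrand equals
$$-\binom np(\Ga_p\cdot V)\,x^{n-p}+O(x^{n-p+1}).$$
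Fix a small rational $\tau>0$ for which the integral in \eqref{eq:Phi} is positive and $L-\tau E$ is ample. By flatness, the blow-up of $M'$ along $Z'$ is finite over the blow-up of $M$ along $Z$, and its exceptional divisor is the pull-back of $E$. So this $\tau$ is admissible on $M'$ for every $k$. For large $k$ we get $\Phi_\tau(M',Z')>0$, which violates \eqref{eq:RT}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:three}}

\begin{proof}[Proof of Theorem \ref{theo:three}]
Let $n=3$ and assume (1). No curve is negative, because pseudoeffective $(1,1)$-classes are nef. The class of a surface is pseudoeffective, hence nef, so it pairs nonnegatively with closed positive $(2,2)$-currents. This proves (2). Theorem \ref{theo:dream} gives (2)$\Rightarrow$(3), and Corollary \ref{cor:cones} gives (3)$\Rightarrow$(1).

Now let $M$ be projective. If (1) holds, then by Lemma \ref{lem:covercones} it holds on each double cover $M'$ as in (5). Thus $M'$ satisfies (2), and Theorem \ref{theo:dream} gives (5).

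Suppose that (4) fails. Adding a small ample class to an effective divisor that is not nef, we obtain a big class that is not nef. The segment joining it to an ample class contains a real divisor class $N$ that is nef and big but not K\"ahler. Let $B$ be an ample line bundle. By Lemma \ref{lem:boundary}, $\Ga_p(N+tB,B)\cdot V<0$ for some $V$ and $t>0$. After a rational approximation and rescaling, $N+tB$ may be replaced by an ample line bundle. Lemma \ref{lem:cover} then shows that (5) fails. Hence (5)$\Rightarrow$(4).

Assume (4). As before, no surface is negative. A curve $C$ meets every effective divisor nonnegatively. By the duality theorem of \cite{BDPP}, its numerical class is a limit of positive combinations of classes $\nu_*(A_1\cdot A_2)$, where $\nu$ is a smooth projective modification of $M$ and the $A_i$ are ample. Numerical and homological equivalence agree for curves with real coefficients, so the same is true of its cohomology class. Each $\nu_*(A_1\cdot A_2)$ pairs nonnegatively with all pseudoeffective $(1,1)$-classes. Thus $C$ is not negative, and (4)$\Rightarrow$(2).

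Finally, let $n\geq4$. Consider
$$M_0=\Big\{(x,y)\in\PP^3\times\PP^3\;\Big|\;\sum_{j=0}^3x_jy_j=\sum_{j=0}^3j\,x_jy_j=0\Big\}.$$
If the two differentials are dependent at $(x,y)$, then $(u+vj)x_j=(u+vj)y_j=0$ for all $j$ and some $(u,v)\neq(0,0)$. This forces $x$ and $y$ to be the same coordinate point, and such a pair does not lie on $M_0$. So $M_0$ is a smooth fourfold.

Let $M=M_0\times\PP^{n-4}$, with hyperplane classes $D_1,D_2,D_3$, where $D_3=0$ if $n=4$. They span $H^2(M,\RR)$ by the Lefschetz theorem. The coefficients of a class $\gamma=\sum b_iD_i$ are
$$b_1=\gamma\cdot D_2^3D_3^{n-4},\qquad b_2=\gamma\cdot D_1^3D_3^{n-4},\qquad b_3=\gamma\cdot D_1D_2^3D_3^{n-5}\quad(n\geq5).$$
They are nonnegative if $\gamma$ is pseudoeffective. Hence $M$ satisfies (1).

The fibre of $M_0$ over $y=[1:0:0:0]$ is the plane $P=\{x_0=0\}$. Put $V=P\times\PP^{n-4}$ and $N=D_2+D_3$, and let $B$ be ample. Then $(N+tB)^n\geq nt\,N^{n-1}\cdot B$, and $N^{n-1}\cdot B>0$. On the other hand, $D_2|_V=0$, so $(N+tB)^{n-2}\cdot V=O(t^2)$. By Lemma \ref{lem:boundary} and a rational approximation, $\Ga_{n-2}(L,B)\cdot V<0$ for some ample line bundle $L$. The double cover in Lemma \ref{lem:cover} has $c_1<0$ and an ample class without cscK metrics. It satisfies (1) by Lemma \ref{lem:covercones}.
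\end{proof}

\section{Proof of Theorem \ref{theo:hyp}}\label{sec:hyp}

We find one member of the linear system, possibly singular, on which all the slope inequalities hold, and then specialize to it. Ottem \cite{O} used a degeneration in the same spirit to compute nef cones of very general hypersurfaces in $\PP^1\times\PP^a$.

\subsection{Balanced divisors}

Let $Y$ be a product as in Theorem \ref{theo:hyp}. By the K\"unneth formula, its K\"ahler classes are the combinations of the $H_i$ with positive coefficients. Call a nonzero effective divisor $D$ on $Y$ \emph{balanced} if
$$\sigma_{L,B}(V)\leq\sigma_{L,B}(D)$$
for all K\"ahler classes $L,B$ on $Y$ and all irreducible $V\subset\operatorname{Supp}D$ with $0<\dim V<\dim D$.

If $f$ is a finite morphism and $V'$ is irreducible, the projection formula gives
\begin{equation}\label{eq:finite}
\sigma_{f^*L,f^*B}(V')=\sigma_{L,B}(f(V')).
\end{equation}

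\begin{lem}\label{lem:pull}
Let $f:Y'\to Y$ be a map between two such products that is a product of finite surjective morphisms $Y_i'\to Y_i$. If $D$ is balanced, so is $f^*D$.
\end{lem}

\begin{proof}
Every K\"ahler class on $Y'$ is the pull-back of a K\"ahler class on $Y$. For $V'\subset\operatorname{Supp}f^*D$ with $0<\dim V'<\dim D$, we have
\[
\sigma_{f^*L,f^*B}(V')=\sigma_{L,B}(f(V'))\leq\sigma_{L,B}(D)=\sigma_{f^*L,f^*B}(f^*D).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:exist}
Let $a_1,\dots,a_r\geq2$. Then $\PP^{a_1}\times\dots\times\PP^{a_r}$ contains a balanced divisor of some multidegree $(e_1,\dots,e_r)$ with all $e_i>0$. On $\PP^a\times\PP^a$ there is one of bidegree $(1,1)$.
\end{lem}

\begin{proof}
Suppose that a compact connected group acts transitively and holomorphically on a K\"ahler manifold $W$. By averaging, any two K\"ahler classes contain invariant K\"ahler forms $\oo$ and $\chi$. Then $\tr_\oo\chi$ is constant, so all pairs on $W$ are semistable. This applies to the flag manifold $\{\sum x_jy_j=0\}\subset\PP^a\times\PP^a$ and proves the second statement.

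For the first, let $C$ be an elliptic curve and $m=\sum a_i$. The finite surjective maps
$$C^{a_i}\to(\PP^1)^{a_i}\to\operatorname{Sym}^{a_i}\PP^1=\PP^{a_i}$$
have a product $q:C^m\to\prod\PP^{a_i}$. Let $W=\{z_1+\dots+z_m=0\}\subset C^m$, and let $D=q(W)$. Then $W$ is an abelian variety, so all pairs on it are semistable. The map $W\to D$ is finite and surjective. Thus K\"ahler classes on $\prod\PP^{a_i}$ pull back to K\"ahler classes on $W$, and each subvariety of $D$ is the image of a subvariety of $W$. By \eqref{eq:finite}, the prime divisor $D$ is balanced.

For each $i$, the variety $W$ surjects onto $\prod_{j\neq i}C^{a_j}$. Hence $D$ surjects onto $\prod_{j\neq i}\PP^{a_j}$, and so $e_i>0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:hyp}}

\begin{proof}[Proof of Theorem \ref{theo:hyp}]
Let $a_i=\dim Y_i$, and choose $l$ such that all $lH_i$ are very ample. General linear projections give finite surjective maps $Y_i\to\PP^{a_i}$ that pull $\mathcal O(1)$ back to $lH_i$. Take $D$ and $e_i$ from Lemma \ref{lem:exist}, and set $k=le_1\cdots e_r$. For $\PP^a\times\PP^a$ we may take $l=e_1=e_2=1$, so that $k=1$.

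Suppose that $k$ divides every $d_i$. Compose the $i$-th projection with the map that raises the coordinates of $\PP^{a_i}$ to the power $d_i/(le_i)$. By Lemma \ref{lem:pull}, the pull-back of $D$ is a balanced member $D_0$ of the very ample linear system $\Lambda=|\sum d_iH_i|$.

The relative Hilbert scheme of the universal divisor over $\Lambda$ has countably many irreducible components, each projective over $\Lambda$. Let $M\in\Lambda$ be smooth and outside the images of all components that do not surject onto $\Lambda$. This holds for very general $M$. A subvariety $V\subset M$ then lies in a component that also contains a subscheme of $D_0$. Hence $V$ is homologous in $Y$ to an effective cycle $Z$ supported on $D_0$. The slope of $Z$ is a weighted average of the slopes of its components. Therefore
\begin{equation}\label{eq:special}
\sigma_{L,B}(V)=\sigma_{L,B}(Z)\leq\sigma_{L,B}(D_0)=\sigma_{L,B}(M)
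\end{equation}
for all K\"ahler classes $L,B$ on $Y$.

It remains to see that this covers every K\"ahler class of $M$. Since $\dim M\geq3$, the Lefschetz theorem shows that the $H_i$ form a basis of $H^2(M,\RR)$. Since $a_i\geq2$, the ample divisor $M$ contains a curve lying in a slice $Y_i\times\{\mathrm{pt}\}$. On this curve $H_i$ has positive degree, and the other $H_j$ have degree zero. So a K\"ahler class on $M$ has positive coefficients, and is the restriction of a K\"ahler class on $Y$.

By \eqref{eq:special}, all pairs on $M$ are semistable. By Corollary \ref{cor:solve}, the $J$-equation is solvable for all pairs. If the canonical class is nef, then $(L,K+tL)$ is semistable for every $t>0$. Letting $t\to0$ gives condition (3) of Theorem \ref{theo:criterion} with $\ee=0$. Hence the $K$-energy is proper on every K\"ahler class $L$.
\end{proof}

\end{document}
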